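\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\lcm}{lcm}

\title{Toric varieties with prescribed local Euler obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions on a toric variety $Z$ occur as the local Euler obstruction of a toric variety that contains $Z$ as an orbit closure of codimension $c\ge 2$ and has Euler obstruction $1$ elsewhere. For $c\geq 4$ all invariant integer-valued functions occur. As an application, every projective toric variety lies in codimension $2$ in a projective toric variety whose Euler obstruction is identically $1$, and this codimension is optimal. We also extend N{\o}dland's lower bound for isolated singularities to a sharp bound for all toric $3$-folds, and we disprove his conjecture on dual defective weighted projective spaces.
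\end{abstract}

\maketitle

\noindent\textbf{Keywords.} toric varieties, local Euler obstruction, Milnor fibres, Newton polyhedra, weighted projective spaces

\section{Introduction}

MacPherson's Chern classes of singular varieties \cite{Mac} rest on a constructible function $\Eu_X\colon X\to\Z$, the local Euler obstruction, which equals $1$ on the smooth locus. On a toric variety it is constant along orbits, and Matsui and Takeuchi \cite{MT1} computed it by a recursion involving lattice volumes. Its values are the weights in their formula for the degree of the dual variety, and also the coefficients of the Chern--Mather class \cite{Piene}.

On a normal toric surface one has $\Eu\le 1$, with equality only at smooth points \cite{GS}, \cite[Cor.~5.7]{MT1}. Matsui and Takeuchi conjectured that a normal projective toric variety with $\Eu\equiv1$ is smooth. N{\o}dland \cite{Nod} proved the opposite inequality $\Eu\ge1$ at isolated singular points of toric $3$-folds and gave a criterion for equality. He also found that some weighted projective spaces, such as $\p(1,2,3,5)$, are counterexamples to the conjecture. Two questions remain. What becomes of the inequality for non-isolated singularities and in higher dimensions? And how singular can a toric variety with $\Eu\equiv 1$ be?

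Let $x$ be a fixed point of any normal toric $3$-fold, and let $e_1\le\dots\le e_r$ be the values of $\Eu$ along the invariant curves through $x$. We prove the sharp bound
\[ \Eu(x)\ \ge\ e_1+\dots+e_{r-2}, \]
except in one explicit case, where the sharp bound is $\frac12(e_1+e_2+e_3)-1$ (Theorem~\ref{threefold}).

Our main result, Theorem~\ref{main}, shows that restrictions of this kind stop in codimension $3$. Let $Z$ be any normal toric variety and $\varphi$ any invariant integer-valued function on it. For every $c\ge4$ we realize $Z$ as an orbit closure of codimension $c$ in a normal toric variety $X$ with $\Eu_X=\varphi$ on $Z$ and $\Eu_X=1$ elsewhere. For $c=2,3$ this is possible exactly when $\varphi$ obeys the inequalities for surfaces and $3$-folds. In particular, every normal projective toric variety is an orbit closure of codimension $2$ in one with $\Eu\equiv1$, and codimension $1$ is impossible in general. Moreover, in each dimension $n\ge4$ the cones with $\Eu\equiv 1$ are dense among all cones.

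In Section 2 we recall how Euler obstructions of toric varieties are computed from Milnor fibres.

In Section 3 we prove the bound for $3$-folds, by refining N{\o}dland's argument.

In Section 4 we show that a variant of the Euler obstruction is additive when cones are glued along a smooth facet, and we construct cones on which it takes any given value. We also find all values of $\Eu$ at isolated toric singularities in each dimension.

In Section 5 we prove the main theorem.

In Section 6, which is independent of the rest, we compute the dual defect of every weighted projective space. This disproves the conjecture at the end of \cite{Nod}.

\section{The local Euler obstruction}

We work over $\C$ and use the notation of \cite{CLS}. Except in Section 6, toric varieties are normal. Cones are strongly convex and polyhedral, and rational unless we say otherwise. Two cones are \emph{close} if their intersections with the unit ball are close in the Hausdorff metric.

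For a cone $\sigma\subset N_\R$ let $N_\sigma=N\cap\operatorname{span}\sigma$, and let $\Eu(\sigma)$ be the value of the Euler obstruction of $U_\sigma$ on the orbit $O(\sigma)$. It depends only on $\sigma$ and $N_\sigma$. When discussing a single cone we therefore take $N=N_\sigma$, so that $U_\sigma$ has a fixed point $0$. We write $\sigma=\alpha\times\beta$ if $\sigma=\alpha+\beta$ and $N_\sigma=N_\alpha\oplus N_\beta$. If $\beta$ is smooth, then $\Eu(\alpha\times\beta)=\Eu(\alpha)$.

For a constructible function $a$ on a space $F$, put $\chi(F,a)=\sum_j j\,\chi(a^{-1}(j))$. Let $f$ be a regular function on a variety $X$ which vanishes at $x$ and has Milnor fibre $F$ there. We put $\psi_f(a)(x)=\chi(F,a)$. Nearby cycles commute with proper direct images \cite[Prop.~4.2.11]{Dimca}. Thus for $\pi\colon Y\to X$ proper and $a$ constructible on $Y$,
\begin{equation}\label{push}
\chi(\pi^{-1}(F),a)=\chi\bigl(\pi^{-1}(x),\psi_{f\circ\pi}(a)\bigr).
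\end{equation}

\begin{proposition}[{\cite[Cor.~3.6]{MT2}}]\label{newton}
Let $f$ be a non-degenerate function on $U_\sigma$ with $f(0)=0$, with Newton polyhedron $\Gamma$ and Milnor fibre $F$ at $0$. If $O$ is the orbit corresponding to a face $\Delta\neq 0$ of $\sigma^\vee$, then
\[ \chi(F\cap O)=(-1)^{\dim\Delta-1}\sum_G\Vol\bigl(\Conv(0,G)\bigr). \]
Here $G$ runs over the compact faces of $\Gamma\cap\Delta$ of dimension $\dim\Delta-1$, and $\Vol$ is the normalized volume.
\end{proposition}

\begin{definition}
Let $P$ be a set of smooth facets of $\sigma$. Let $I(\sigma;P)$ be the ideal spanned by the monomials whose exponent $m\in\sigma^\vee\cap M$ is nonzero and does not vanish identically on any member of $P$. A \emph{general function} for $(\sigma;P)$ is a linear combination, with general coefficients, of a finite set of monomials generating $I(\sigma;P)$. If $F$ is its Milnor fibre at $0$, we set
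\[ \chi(\sigma;P)=\chi(F),\qquad E(\sigma;P)=\chi(F,\Eu). \]
\end{definition}

General functions are non-degenerate, so by Proposition~\ref{newton} these numbers depend only on $\sigma$ and $P$. They are equal if all proper faces of $\sigma$ have $\Eu=1$. The number $E(\sigma;P)$ is a Brasselet number in the sense of \cite{DG}; see \cite{DH} for the toric case. In this notation the recursion of \cite[Section~4]{MT1} reads
\begin{equation}\label{rec}
\Eu(\sigma)=E(\sigma;\emptyset).
\end{equation}
For $\dim\sigma=2$ it gives $\Eu(\sigma)=1-\nu$, where $\nu$ is the number of irreducible elements of the semigroup $\sigma^\vee\cap M$ in the interior of $\sigma^\vee$. Every value $\nu\geq0$ occurs, for the cone over the rational normal curve of degree $\nu+1$.

\section{3-folds}

Let $\sigma$ be a $3$-dimensional cone whose facets have Euler obstructions $e_1\le\dots\le e_r$. As in \cite{Nod}, consider the union $K$ of the compact faces of $\Conv(\sigma^\vee\cap M\setminus\{0\})$, which is a disc. Triangulate these faces using all their lattice points. Let $b$ and $i$ be the numbers of boundary and interior vertices, so that there are $2i+b-2$ triangles. For a triangle $T$ put $h_T=\Vol(\Conv(0,T))$. By \eqref{rec} and Proposition~\ref{newton},
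\begin{equation}\label{mu}
\Eu(\sigma)=\sum_T h_T-b+\sum_j e_j=\mu-2+\sum_j e_j,\qquad \mu:=2i+\sum_T(h_T-1).
\end{equation}
N{\o}dland's inequality comes from $\mu\ge0$. We show that singular curves force $\mu$ to be larger.

Call the primitive generators of the $r$ rays of $\sigma^\vee$ the \emph{corners} of $K$. For a corner $w$, write $1-\nu_w$ for the Euler obstruction of the facet $\sigma\cap w^\perp$. Let $d_w$ be the number of edges at $w$ that do not lie in $\partial K$.

\begin{lemma}\label{corner}
We have $\nu_w\le d_w+\sum_{T\ni w}(h_T-1)$.
\end{lemma}

\begin{proof}
The number $\nu_w$ counts the irreducible interior lattice points of the image of $\sigma^\vee$ in $(M/\Z w)_\R$. The triangles at $w$ subdivide this image by $d_w$ inner rays, and each ray carries at most one irreducible point. The cone given by $T$ is spanned by two lattice vectors with determinant $\pm h_T$. An irreducible point in its interior lies in the open parallelogram on these vectors, which has at most $h_T-1$ lattice points.
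\end{proof}

\begin{theorem}\label{threefold}
We have
\[ \Eu(\sigma)\ \ge\ e_1+\dots+e_{r-2}, \]
unless $r=3$ and the three invariant surfaces in $U_\sigma$ are smooth. In that case
\[ \Eu(\sigma)\ \ge\ \tfrac12(e_1+e_2+e_3)-1. \]
\end{theorem}

\begin{proof}
The exceptional case is the case $b=3$. Suppose first that $b\ge4$. A \emph{chord} is an edge that is not in $\partial K$ but has both endpoints in $\partial K$. We claim that there are two corners $w,w'$ which lie on no chord and in no common triangle.

If there are no chords, take two corners that are not neighbours on the cycle $\partial K$. They exist because $b\geq 4$ and $r\ge3$. Otherwise, each chord cuts $K$ into two discs, its \emph{sides}. Its endpoints do not lie on a common facet of $\sigma^\vee$, so each side contains a corner other than these endpoints. Fix a chord. Inside each of its two sides choose a minimal side of a chord, and take such a corner in it. A minimal side contains no further chord, so these two corners have the required properties.

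All edges counted by $d_w$ and $d_{w'}$ now end at interior vertices, so $d_w,d_{w'}\le i$. By Lemma~\ref{corner}, $\nu_w+\nu_{w'}\le\mu$. Hence by \eqref{mu}, $\Eu(\sigma)$ is at least the sum of the $e_j$ over the other $r-2$ corners.

Now let $b=3$, with corners $w_1,w_2,w_3$. By \eqref{mu} we must show that $\sum\nu_{w_j}\le2\mu+1$. If $i\ge1$, no triangle contains all three corners, and by planarity at most one interior vertex is joined to all three. So Lemma~\ref{corner} gives
\[ \textstyle\sum\nu_{w_j}\le 2i+1+2\sum_T(h_T-1)\le2\mu+1. \]

If $i=0$, then $\Conv(0,w_1,w_2,w_3)$ is a tetrahedron of volume $h=\mu+1$ with no lattice points besides its vertices. By White's theorem \cite{White}, after renumbering, $M$ is generated by the $w_j$ and $(w_1+kw_2-kw_3)/h$ for some $k$ prime to $h$. Consider the $j$-th multiple of this vector, reduced modulo the corners, for $1\le j<h$. It can give an irreducible point modulo $w_3$ only if the residue of $jk$ modulo $h$ is smaller than all earlier residues. It can give one modulo $w_2$ only if this residue is larger than all earlier ones. Only $j=1$ satisfies both conditions, so $\nu_{w_2}+\nu_{w_3}\le h$. As $\nu_{w_1}\le h-1$, the total is at most $2h-1=2\mu+1$.
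\end{proof}

\begin{example}
Let $\sigma^\vee$ be the positive orthant and $M=\Z^3+\Z\frac1h(1,1,-1)$, with $h\ge2$. Then $K$ is a single triangle, $(e_1,e_2,e_3)=(2-h,2-h,0)$ and $\Eu(\sigma)=1-h$. So the first bound fails here and the second is attained. The first bound is attained in Example~\ref{sharp}.
\end{example}

We record the consequence of \eqref{mu} that is used in Section 5.

\begin{corollary}\label{onefacet}
If all facets of $\sigma$ other than $\tau$ are smooth, then $\Eu(\sigma)\ge\Eu(\tau)+r-3$.
\end{corollary}

\section{Gluing cones}

The following construction is a lattice version of the connected sum of polytopes (see \cite{RG}), with a shear in place of a projective transformation. A \emph{hinge} of a cone is a pair $(\gamma,\delta)$ of facets such that $\delta$ is smooth, $\gamma\cap\delta$ is a facet of $\delta$, and the remaining generator of $\delta$ has lattice distance $1$ from $\gamma$.

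\begin{proposition}\label{glue}
Let $\sigma_1,\sigma_2$ be cones of dimension $n\ge3$ with smooth facets $\delta_1,\delta_2$. Their lattices can be identified so that $\delta_1=\delta_2=\sigma_1\cap\sigma_2=:\delta$ and $\sigma=\sigma_1\cup\sigma_2$ is a cone, in either of the following ways. Below, $P_i$ denotes any set of smooth facets of $\sigma_i$ with $\delta\notin P_i$.
\begin{enumerate}
\item[(a)] The cone $\sigma$ is as close to $\sigma_1$ as we like, its proper faces are the proper faces of $\sigma_1$ and $\sigma_2$ other than $\delta$, and
\[ E(\sigma;P_1\cup P_2)=E(\sigma_1;P_1\cup\{\delta\})+E(\sigma_2;P_2\cup\{\delta\}). \]
\item[(b)] Suppose that $n\ge4$ and that hinges $(\gamma_i,\delta_i)$ are given. Then $\gamma=\gamma_1\cup\gamma_2$ is a facet of $\sigma$, glued as in \textup{(a)} along $\varepsilon=\gamma_i\cap\delta$. The remaining proper faces of $\sigma$ are those of $\sigma_1$ and $\sigma_2$ other than $\delta,\gamma_1,\gamma_2,\varepsilon$. If $\gamma_i\notin P_i$ for $i=1,2$, then
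\[ \chi(\sigma;P_1\cup P_2)=\chi(\sigma_1;P_1\cup\{\delta\})+\chi(\sigma_2;P_2\cup\{\delta\})-1. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose lattice coordinates $x_1,\dots,x_n$, with characters $z_1,\dots,z_n$, in which $\delta_1=\delta_2$ is the positive orthant of $\{x_n=0\}$, with $x_n\ge0$ on $\sigma_1$ and $x_n\le0$ on $\sigma_2$. In case (b), the hinge condition lets us arrange that $x_1$ is the inner normal of both $\gamma_i$. Put $w=(1,\dots,1,0)$ in case (a) and $w=(0,1,\dots,1,0)$ in case (b). Now move $\sigma_2$ by the shear $x\mapsto x-kx_nw$. As $k\to\infty$, its rays outside $\delta$ tend to the ray through $w$. Hence:
\begin{enumerate}
\item[$(*)$] If $m\in\sigma_1^\vee$ and $\langle m,w\rangle>0$, then $m$ is positive on $\sigma_2\setminus\delta$ for $k\gg0$. The same holds with $\sigma_1$ and $\sigma_2$ exchanged, if $m$ is moved along with $\sigma_2$.
\end{enumerate}
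We use $(*)$ for finitely many $m$ only, so every large $k$ will work. In case (b) the shear restricts on $\{x_1=0\}$ to the shear of case (a).

Property $(*)$ applies to all facet normals of the $\sigma_i$ except $\pm x_n$ and, in case (b), $x_1$. So the facet inequalities other than $\pm x_n\ge0$ hold on both cones, and they cut out $\sigma_1\cup\sigma_2$. This shows that $\sigma$ is a cone with the stated faces.

Choose a finite set $G_i$ of monomial generators of $I(\sigma_i;P_i\cup\{\delta\})$. In case (a) their exponents are positive on $w$. In case (b), a monomial of this ideal whose exponent vanishes on $w$ is divisible by $z_1$, which lies in the ideal. So we may assume that $z_1$ is the only such generator. Add to $G_1$ the monomial $z_2z_n^a$, and in case (a) also $z_1z_n^a$, where $a$ is so large that they lie in the ideal. By $(*)$, and since no nonzero element of $\sigma^\vee$ vanishes on $\delta$,
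\[ G_1\cup G_2\subset I(\sigma;P_1\cup P_2)\subset I(\sigma_i;P_i\cup\{\delta\}). \]
Take a general function $f$ for $(\sigma;P_1\cup P_2)$ in which all of $G_1\cup G_2$ occur, and let $F$ be its Milnor fibre. Then $f$ is also a general function for each $(\sigma_i;P_i\cup\{\delta\})$.

Let $\pi\colon Y=U_{\sigma_1}\cup U_{\sigma_2}\to U_\sigma$ be the proper toric morphism. Its fibre over $0$ is $V(\delta)\cong\p^1$. Along $O(\delta)\cong\C^*$ the variety $Y$ is smooth, and $df=\sum_{j<n}p_j(z_n)\,dz_j$. The Laurent polynomials $p_1,p_2$ are nonzero and have independent general coefficients, so they have no common zero in $\C^*$. Hence $\psi_f(1)=\psi_f(\Eu_Y)=1$ on $O(\delta)$, and only the two fixed points contribute to the right side of \eqref{push}.

In case (a), $\pi$ is an isomorphism away from $0$, and \eqref{push} applied to $\Eu_Y$ gives the formula. In case (b), the only other nontrivial fibres are copies of $\p^1$ over the curve $O(\gamma)$. Since $z_1$ occurs in $f$, this curve meets $F$ in one point. So $\chi(\pi^{-1}(F))=\chi(F)+1$, and we apply \eqref{push} to the constant function $1$.
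\end{proof}

\subsection{Building blocks}

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)] If $\sigma=\alpha\times\R_{\ge0}$ and $\alpha\notin P$, then $\chi(\sigma;P)=1$ and $E(\sigma;P)=\Eu(\alpha)$.
\item[(ii)] Let $n\ge4$ be even, and let $U_\sigma$ be the quotient of $\C^n$ by the scalar action of the cube roots of unity. Then all proper faces of $\sigma$ are smooth, and $E(\sigma;P)=(1-2^n)/3$ if $|P|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $f=z+g$, where $z$ is the last coordinate of $U_\alpha\times\C$ and $g$ is a function on $U_\alpha$. After an automorphism, $f$ is the projection to $\C$.

(ii) We may take for $f$ a general cubic form vanishing at two coordinate points. It has an isolated critical point on $\C^n$, so its Milnor fibre there has Euler characteristic $1-2^n$. The group acts freely outside the origin.
\end{proof}

\begin{example}\label{sharp}
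Let $\alpha_1,\dots,\alpha_{r-2}$ be any $2$-dimensional cones. Each $\alpha_j\times\R_{\ge0}$ has two smooth facets besides $\alpha_j$, and we use them to glue these cones in a chain by Proposition~\ref{glue}(a). The facets of the result are the $\alpha_j$ and two smooth cones, and its Euler obstruction is $\sum\Eu(\alpha_j)$. So the first bound of Theorem~\ref{threefold} is attained for every $r\ge3$ and all $e_1,\dots,e_{r-2}\le1$.
\end{example}

In odd dimensions we need a substitute for the negative value in Lemma~\ref{blocks}(ii). It will come from a vector bundle on the toric del Pezzo surface of degree $6$.

\begin{lemma}\label{hexagon}
For $n\ge5$ there is an $n$-dimensional cone $H$ with twelve distinct facets forming hinges $(\gamma_1,\delta_1),\dots,(\gamma_6,\delta_6)$, such that the $\gamma_j$ are the only singular proper faces and $\chi(H;\{\delta_1,\dots,\delta_6\})=0$.
\end{lemma}

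\begin{proof}
Let $S$ be the smooth complete toric surface with ray generators
\[ u_1,\dots,u_6=(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1) \]
and invariant curves $D_1,\dots,D_6$, with indices modulo $6$. Put $\ell=n-2$, and define convex functions on $\R^2$ by
\[ h_1(a,b)=\max(0,-a,-b),\qquad h_2(a,b)=\max(0,a,b),\qquad h_3=\dots=h_\ell=h_1+h_2. \]
Let
\[ H=\{(u,y)\in\R^2\times\R^\ell \mid y_i\ge h_i(u)\text{ for all } i\}. \]
Let $g_1,\dots,g_\ell$ be the standard basis of $\Z^\ell$, and put $v_j=(u_j,h_1(u_j),\dots,h_\ell(u_j))$. Set $i(j)=1$ for $j$ even and $i(j)=2$ for $j$ odd. Then
\begin{equation}\label{circuit}
v_{j-1}+v_{j+1}=v_j+\sum_{l\ne i(j)}g_l .
\end{equation}
The smooth cones $H_j=\Cone(v_j,v_{j+1},g_1,\dots,g_\ell)$ subdivide $H$. The facets of $H$ correspond to the domains of linearity of the $h_i$. They are
\[ \gamma_j=\Cone(v_{j-1},v_j,v_{j+1},\,g_l : l\ne i(j)) \]
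and the smooth cones $\Cone(v_j,v_{j+1},\,g_l: l\ne i)$ for $i\ge3$. Let $\delta_j$ be the latter cone for $i=3$. Then $(\gamma_j,\delta_j)$ is a hinge, the remaining generator being $g_{i(j)}$. By \eqref{circuit}, a proper face of $\gamma_j$ omits $v_{j-1}$ or $v_{j+1}$, so it is a face of $H_j$ or $H_{j-1}$. Thus the $\gamma_j$ are the only proper faces of $H$ that are singular or subdivided.

The subdivision gives a proper morphism $\pi\colon Y\to U_H$. Here $Y$ is the total space of $\bigoplus L_i^{-1}$, where $L_i=\mathcal O_S(\sum_j h_i(u_j)D_j)$, and $\pi^{-1}(0)$ is the zero section $S$. Let $f$ be a general function for $(H;\{\delta_1,\dots,\delta_6\})$, with Milnor fibre $F$. Its differential along $S$ is a tuple of sections $s_i$ of the $L_i$, and $s_1,s_2$ are general sections.

The bundle $L_3=\mathcal O_S(\sum D_j)$ has seven monomial sections. Six of them are the normals of the $\delta_j$ and do not occur in $f$. So $s_3$ is a nonzero multiple of the seventh and has no zero on the torus. The bundle $L_{i(j)}$ is globally generated and has degree $0$ on $D_j$, so $s_{i(j)}$ has no zero on $D_j$. Hence $f\circ\pi$ is a submersion along $S$, and \eqref{push} gives $\chi(\pi^{-1}(F))=\chi(S)=6$.

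Away from $0$, the nontrivial fibres of $\pi$ are copies of $\p^1$ over the six curves $O(\gamma_j)$. Each of these curves meets $F$ once. Therefore $\chi(F)=6-6=0$.
\end{proof}

\begin{proposition}\label{cap}
For every $n\ge4$ and $e\in\Z$ there is an $n$-dimensional cone $A$ with a smooth facet $\delta$ such that $E(A;\{\delta\})=e$ and all proper faces of $A$ have $\Eu=1$. If $n$ is even, all proper faces can be taken smooth.
\end{proposition}

\begin{proof}
By Lemma~\ref{blocks}(i) an orthant realizes $e=1$. Let $B$ be a cone with two smooth facets $\eta,\eta'$, all of whose proper faces have $\Eu=1$. If $(A,\delta)$ realizes $e$, glue $\delta$ to $\eta'$ by Proposition~\ref{glue}(a). The result, with the facet $\eta$, realizes $e+E(B;\{\eta,\eta'\})$. An orthant $B$ adds $1$. So it suffices to find one $B$ with $E(B;\{\eta,\eta'\})<0$. For $n$ even this is Lemma~\ref{blocks}(ii).

Let $n\ge5$ be odd. Start from an orthant with facets $\gamma,\eta_1,\dots,\eta_{n-1}$. Each $(\gamma,\eta_j)$ is a hinge, and it remains one when $\gamma$ is enlarged by a gluing at another hinge. By Proposition~\ref{glue}(b), attach two copies of $H$, each by its hinge $(\gamma_1,\delta_1)$, at $\eta_1$ and at $\eta_2$. The only singular proper faces of the resulting cone $B_0$ are eleven facets: the enlarged $\gamma$, and five from each copy of $H$. They form hinges with eleven distinct smooth facets, namely $\eta_3$ and the unused $\delta_j$. If $P$ is the set of these smooth facets, then
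\[ \chi(B_0;P\cup\{\eta_4\})=1+0+0-2=-1. \]

For each of these eleven hinges $(\gamma',\delta')$, the even case gives a cone $A'$ of dimension $n-1$ with smooth proper faces and a facet $\varepsilon'$ such that
\[ E(A';\{\varepsilon'\})=1-E(\gamma';\{\gamma'\cap\delta'\}). \]
Attach $A'\times\R_{\ge0}$ to $(\gamma',\delta')$ by its hinge $(A',\varepsilon'\times\R_{\ge0})$. By Proposition~\ref{glue} and \eqref{rec}, this replaces $\gamma'$ by a facet with $\Eu=1$ and creates no other singular proper face.

Let $B$ be the result of all eleven gluings, and let $\eta'$ be one of the unused facets of the last product. By Lemma~\ref{blocks}(i), each of these gluings changes $\chi$ by $1-1=0$. All proper faces of $B$ have $\Eu=1$, so
\[ E(B;\{\eta_4,\eta'\})=\chi(B;\{\eta_4,\eta'\})=-1. \qedhere \]
\end{proof}

\subsection{Isolated singularities}

In odd dimensions the singular facets in this construction cannot be avoided. The inequality that shows this is a standard consequence of the theory of perverse sheaves.

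\begin{proposition}\label{isolated}
Let $U_\sigma$ have dimension $n\ge3$ and an isolated singularity at $0$, and let $\sigma$ have $r$ rays. If $n$ is odd, then $\Eu(\sigma)\ge r-n+1$, and equality occurs for every $r\ge n$. If $n$ is even, $\Eu(\sigma)$ can be any integer.
\end{proposition}

\begin{proof}
Let $n$ be odd, and let $F$ be the Milnor fibre of a general function for $(\sigma;\emptyset)$. It is a Stein manifold of dimension $n-1$, and $\Eu(\sigma)=\chi(F)$. Let $\mathcal H^j$ be the stalk cohomology at $0$ of the intersection complex, normalized to be $\Q$ in degree $0$ on the smooth locus. Its vanishing cycles are perverse up to shift and supported at $0$. So $\mathcal H^j\to H^j(F;\Q)$ is bijective for $j<n-1$ and injective for $j=n-1$.

By \cite{DL,Fie}, $\mathcal H^j=0$ for $j$ odd, while $\mathcal H^0$ and $\mathcal H^2$ have dimensions $1$ and $r-n$. So $F$ has no odd cohomology, and the inequality follows. Equality holds for a chain of $r-n+1$ orthants if $r>n$. For $r=n$ it holds for $\C^n/\pm1$, where $F\simeq\R\p^{n-1}$.

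For $n$ even, glue an orthant to a cone from Proposition~\ref{cap}.
\end{proof}

\section{Prescribing the Euler obstruction}

\subsection{Cones}

Let $\Phi$ be a nonempty subfan of a fan. We call a cone of the fan \emph{smooth over $\Phi$} if it is the product of a cone of $\Phi$ and a smooth cone. The next lemma is a relative form of the usual toric resolution \cite[Section~11.1]{CLS}, in which $\Phi$ may be singular.

\begin{lemma}\label{resolve}
After a sequence of star subdivisions at lattice points outside $|\Phi|$, every cone is smooth over $\Phi$.
\end{lemma}

\begin{proof}
Subdivide each cone of dimension $\ge2$ that is not in $\Phi$ at an interior lattice point, in order of decreasing dimension. Then every cone has the form $\beta=\alpha+\Cone(v_1,\dots,v_s)$, where $\alpha\in\Phi$ and the $v_i$ are generators of rays not in $\Phi$, linearly independent modulo $N_\alpha$. Its \emph{index} is $[N_\beta:N_\alpha+\sum\Z v_i]$, and its \emph{type} is the pair $(\dim\alpha,\text{index})$. We must make all indices equal to $1$.

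Among the cones of index $>1$, choose $\beta$ of lexicographically largest type. It contains a primitive lattice point $v=a+\sum\lambda_iv_i$ with $a\in\alpha$ and $0\le\lambda_i<1$, not all $\lambda_i$ zero. Subdivide at $v$.

Let $\beta'=\alpha'+\Cone(v'_1,v'_2,\dots)$ be any cone containing $v$. The point $v$ has the same expression in $\beta'$. So $\beta'$ has index $>1$, and its type is at most that of $\beta$. The new cones in $\beta'$ are spanned by $v$ and a face of $\beta'$ not containing $v$, so they are again of the above form. If such a cone does not contain $\alpha'$, the first entry of its type is smaller than $\dim\alpha'$. If it does, it omits some $v_i$ with $\lambda_i>0$, and its index divides $\lambda_i$ times that of $\beta'$. Thus $\beta$ disappears and all new cones have smaller type than $\beta$. So the process terminates.
\end{proof}

For a cone $\sigma$, let $\partial\sigma$ be the fan of its proper faces.

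\begin{lemma}\label{approx}
Let $\sigma_0$ be a cone of dimension $n\geq 3$, and let $\Phi\ne\partial\sigma_0$ be a nonempty subfan of $\partial\sigma_0$. Arbitrarily close to $\sigma_0$ there is a cone $\sigma_1$ such that $\Phi\subset\partial\sigma_1$, all proper faces of $\sigma_1$ are smooth over $\Phi$, and $\sigma_1$ has a smooth facet not in $\Phi$.
\end{lemma}

\begin{proof}
Inside a facet not in $\Phi$, $n-1$ successive star subdivisions produce an $(n-1)$-dimensional cone meeting $|\Phi|$ only in $0$. Then apply Lemma~\ref{resolve}. We obtain a subdivision $\Sigma'$ of $\partial\sigma_0$ in which some maximal cone meets $|\Phi|$ only in $0$. Let $v_1,\dots,v_s$ generate its rays outside $\Phi$. Its cones are indexed by certain pairs $(\alpha,J)$, with $\alpha\in\Phi$ and $J\subset\{1,\dots,s\}$, and for each such pair
\begin{equation}\label{basis}
(v_j)_{j\in J}\text{ is part of a basis of }N/N_\alpha .
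\end{equation}

By Ewald and Shephard \cite{ES}, a stellar subdivision of the boundary of a polytope at a face is combinatorially realized by adding a vertex slightly beyond that face. Hence close to $\sigma_0$ there is a real cone whose boundary is combinatorially isomorphic to $\Sigma'$, by an isomorphism that is the identity on $\Phi$. All its facets are iterated pyramids over cones of $\Phi$. So small independent movements of the rays outside $\Phi$ do not change its face structure. Say the $j$-th ray may move in the open cone $W_j$.

It remains to replace the $v_j$, one at a time, by lattice vectors in $W_j$ while keeping \eqref{basis}. Fix $j$. For each pair $(\alpha,J)$ with $j\in J$, the cone $\alpha$ and the current vectors $v_i$, $i\in J$, span a proper subspace of $N_\R$. Choose $u\in W_j\cap N$ outside these finitely many subspaces. For such a pair, the quotient
\[ \textstyle N/\bigl(N_\alpha+\sum_{i\in J\setminus\{j\}}\Z v_i\bigr) \]
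has a basis starting with $v_j$. In this basis $u=(a_1,\dots,a_t)$ with $(a_2,\dots,a_t)\neq0$. The vector $v_j+ku=(1+ka_1,ka_2,\dots,ka_t)$ is primitive whenever $\gcd(a_2,\dots,a_t)$ divides $k$. So for $k$ large and sufficiently divisible, $v_j+ku$ lies in $W_j$ and preserves \eqref{basis} for all pairs.
\end{proof}

\begin{proposition}\label{flex}
Let $\sigma_0$ and $\Phi$ be as in Lemma~\ref{approx}, with $n\ge4$, and let $e\in\Z$. Arbitrarily close to $\sigma_0$ there is a cone $\sigma$ with $\Phi\subset\partial\sigma$ and $\Eu(\sigma)=e$, each of whose proper faces is smooth over $\Phi$ or has $\Eu=1$. If $n$ is even, all proper faces can be taken smooth over $\Phi$.
\end{proposition}

\begin{proof}
Take $\sigma_1$ from Lemma~\ref{approx}, with a smooth facet $\delta_1\notin\Phi$. Take $(A,\delta)$ from Proposition~\ref{cap} with $E(A;\{\delta\})=e-E(\sigma_1;\{\delta_1\})$. Glue them by Proposition~\ref{glue}(a) and use \eqref{rec}.
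\end{proof}

When $\Phi$ consists of the zero cone we get the following.

\begin{corollary}\label{dense}
Let $n\ge4$ and $e\in\Z$. The cones $\sigma$ for which the Euler obstruction of $U_\sigma$ is $e$ at the origin and $1$ elsewhere are dense among all $n$-dimensional cones. For $n$ even this remains true if $U_\sigma\setminus\{0\}$ is required to be smooth.
\end{corollary}

In contrast, a $3$-dimensional cone with $\Eu\equiv1$ is simplicial, by Corollary~\ref{onefacet}.

\subsection{Orbit closures}

Let $Z$ be the toric variety of a fan $\Sigma$ in $N_\R$. We view a function $\varphi\colon Z\to\Z$ that is constant on orbits as a function on $\Sigma$. A \emph{realization of $(Z,\varphi)$ in codimension $c\ge1$} is a toric variety $X$ that has the toric variety $Z$ as an orbit closure of codimension $c$, such that
\[ \Eu_X=\varphi\ \text{ on } Z,\qquad \Eu_X=1\ \text{ on } X\setminus Z. \]

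Let $p\colon N_\R\oplus\R^c\to N_\R$ be the projection. A \emph{lift} of $(\Sigma,\varphi)$ is a family of cones $\tilde\sigma$, $\sigma\in\Sigma$, in the lattice $N\oplus\Z^c$ with the following properties, where $\tau$ denotes the lift of the zero cone.
\begin{enumerate}
\item[(L1)] $p(\tilde\sigma)=\sigma$ and $\dim\tilde\sigma=\dim\sigma+c$.
\item[(L2)] $\tilde\sigma\cap p^{-1}(\gamma)=\tilde\gamma$ for every face $\gamma$ of $\sigma$.
\item[(L3)] $\Eu(\tilde\sigma)=\varphi(\sigma)$, and the faces of $\tilde\sigma$ not containing $\tau$ have $\Eu=1$.
\end{enumerate}
Since $\tau$ spans $\ker p$, the faces of $\tilde\sigma$ containing $\tau$ are exactly the $\tilde\gamma$. Any realization with $Z=V(\tau)$ gives a lift, formed by the cones containing $\tau$. We now show that only cones of dimension at most $3$ can obstruct a realization.

\begin{proposition}\label{extend}
Every lift defined on the cones of $\Sigma$ of dimension $\le3-c$ comes from a realization $X$ of $(Z,\varphi)$. If $Z$ is affine or projective, $X$ can be taken affine or projective, respectively.
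\end{proposition}

\begin{proof}
We extend the lift by induction on $\dim\sigma$. If $c\ge4$, we first get $\tau$ from Corollary~\ref{dense}. Now let $\sigma\ne0$ and $n=\dim\sigma+c\ge4$, and work in the lattice $N_\sigma\oplus\Z^c$. If $\sigma$ is a ray with generator $u$, put $\sigma_0=\tau+\R_{\ge0}(u,0)$. Otherwise let $\sigma_0$ be the sum of the $\tilde\gamma$ over the proper faces $\gamma$ of $\sigma$. In both cases $\sigma_0$ is a strongly convex cone satisfying (L1) and (L2).

Let $\Phi\subset\partial\sigma_0$ consist of the $\tilde\gamma$, for $\gamma$ a proper face of $\sigma$, and their faces. Every facet of $\sigma_0$ in $\Phi$ contains $\tau\ne0$, so $\Phi\ne\partial\sigma_0$. Let $\tilde\sigma$ be given by Proposition~\ref{flex} with $e=\varphi(\sigma)$. For each facet $\gamma$ of $\sigma$, the cone $\tilde\gamma$ is a facet of $\tilde\sigma$. It spans $p^{-1}(\operatorname{span}\gamma)$, and $\tilde\sigma$ lies on the same side of this hyperplane as $\sigma_0$. This gives (L1) and (L2). A face of $\tilde\sigma$ not containing $\tau$ has $\Eu=1$ or is the product of a smooth cone and some $\alpha\in\Phi$ not containing $\tau$. By induction $\Eu(\alpha)=1$, so (L3) holds.

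By (L1) and (L2), two cones $\tilde\sigma,\tilde\sigma'$ meet in the lift of $\sigma\cap\sigma'$, which is a face of both. So the $\tilde\sigma$ and their faces form a fan $\tilde\Sigma$. Its toric variety is a realization, and it is affine if $Z$ is.

Finally, let $\Sigma$ be the normal fan of a lattice polytope $Q$, and put $\theta(u)=\min_{m\in Q}\langle m,u\rangle$. Consider the polyhedron
\[ \{m \mid \langle m,v\rangle\ge\theta(p(v))\text{ for all ray generators $v$ of }\tilde\Sigma\}. \]
It contains the pullback of the vertex of $Q$ with normal cone $\sigma$. The inequalities that are tight there are those with $p(v)\in\sigma$, that is, with $v\in\tilde\sigma$. So this point is a vertex with normal cone $\tilde\sigma$. Cutting with a large rational box gives a polytope whose normal fan contains $\tilde\Sigma$.

Apply Lemma~\ref{resolve} to this normal fan with $\Phi=\tilde\Sigma$. Star subdivisions preserve projectivity \cite[Section~11.1]{CLS}. Since $\Sigma$ is complete, the only cones containing $\tau$ are still the $\tilde\sigma$. All other cones have $\Eu=1$, by (L3) and because they are smooth over $\tilde\Sigma$.
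\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a toric variety, let $\varphi\colon Z\to\Z$ be constant on orbits, and let $\varphi_0$ be its value on the dense orbit. Then $(Z,\varphi)$ has a realization in codimension $c\ge2$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $c\ge4$;
\item[(ii)] $c=3$ and $\varphi_0\ge1$;
\item[(iii)] $c=2$, $\varphi_0\le1$, and $\varphi\ge\varphi_0$ on every orbit of codimension one in $Z$.
\end{enumerate}
If $Z$ is affine or projective, the realization can be taken affine or projective, respectively.
\end{theorem}

\begin{proof}
By Proposition~\ref{extend} we only have to decide when the cones of dimension $\le3-c$ can be lifted. For $c\ge4$ there are none.

Let $c=3$. The facets of $\tau$ have $\Eu=1$, so they are smooth, and $\varphi_0\ge1$ by Corollary~\ref{onefacet}. Conversely, take for $\tau$ a chain of $\varphi_0$ orthants, glued by Proposition~\ref{glue}(a).

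Let $c=2$. Then $\varphi_0=\Eu(\tau)\le1$. For a ray $\rho\in\Sigma$, the facets of $\tilde\rho$ other than $\tau$ are smooth, so $\varphi(\rho)\ge\varphi_0$ by Corollary~\ref{onefacet}. Conversely, choose $\tau$ with $\Eu(\tau)=\varphi_0$. To get $\tilde\rho$, glue a chain of $\varphi(\rho)-\varphi_0$ orthants to $\tau\times\rho$ along a facet other than $\tau$. By Proposition~\ref{glue}(a) and Lemma~\ref{blocks}(i), this is a lift.
\end{proof}

For $c=1$ there are arithmetic conditions as well. We state them for $\varphi\equiv1$.

\begin{proposition}\label{divisor}
The variety $Z$ is an invariant prime divisor on a toric variety with $\Eu\equiv1$ if and only if there are integers $t_u$, one for each ray generator $u$ of $\Sigma$, with the following property. For every $2$-dimensional cone $\Cone(u,u')\in\Sigma$, the toric $3$-fold of $\Cone((0,1),(u,t_u),(u',t_{u'}))$ has $\Eu\equiv1$.
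\end{proposition}

\begin{proof}
We may assume that $\tau$ is generated by $(0,1)$. The lift of a ray must be smooth, so it has the form $\Cone((0,1),(u,t_u))$. The lift of a $2$-dimensional cone must be simplicial, by Corollary~\ref{onefacet}. So the condition is necessary, and it is sufficient by Proposition~\ref{extend}.
\end{proof}

\begin{example}\label{cubic}
The normal toric cubic $x_1x_2x_3=x_4^2x_0$ in $\p^4$ has the chart $\C^3/(\Z/2)^2$. Its three ray generators satisfy $\frac12(u+u')\in N$ in pairs. Two of the three integers $t_u$ have the same parity, and then $\Cone((u,t_u),(u',t_{u'}))$ is singular and has $\Eu\le0$. So this cubic is not an invariant divisor on any toric variety with $\Eu\equiv1$.
\end{example}

\begin{corollary}\label{universal}
Every projective toric variety is an orbit closure of codimension $2$ in a projective toric variety with $\Eu\equiv1$. It is also an irreducible component of the singular locus of such a variety, of codimension $3$. Neither codimension can be lowered in general.
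\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{main}(iii). For the second, apply Proposition~\ref{extend} with $c=3$, $\varphi\equiv1$, and $\tau$ the cone of $\C^3/\pm1$. The first codimension is optimal by Example~\ref{cubic}. The second is optimal because a toric variety with $\Eu\equiv1$ is smooth in codimension $2$.
\end{proof}

\begin{remark}
Orbit closures in smooth toric varieties are smooth, so every singular $Z$ gives a counterexample to the conjecture of Matsui and Takeuchi. In Theorem~\ref{main} one cannot require $X\setminus Z$ to be smooth: take $Z$ a point, $c$ odd and $\varphi\le0$, and use Proposition~\ref{isolated}. The glued cones are not simplicial, and we do not know whether Corollary~\ref{universal} has an analogue, in some codimension, for $\Q$-factorial varieties.
\end{remark}

\section{Dual defective varieties}

For weights $q_0,\dots,q_n$, put $d=\lcm(q_0,\dots,q_n)$ and $A=\{a\in\Z_{\ge0}^{n+1}\mid\sum a_iq_i=d\}$. As in \cite{Nod}, we consider the image $X_A$ of $\p(q_0,\dots,q_n)$ under the monomials of degree $d$. Its \emph{defect} is the codimension of its dual variety minus one. N{\o}dland conjectured that $X_A$ has positive defect only if it is a cone.

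We use the following fact, due to Curran and Cattani \cite{CC} and Esterov \cite{Est}. If the projective toric variety of a finite set of lattice points has positive defect, then some affine function maps this set onto $\{0,1\}$. The role of joins in the theory of toric dual defects is explained by Furukawa and Ito \cite{FI}.

\begin{proposition}\label{defect}
Put $d_i=d/q_i$. Let $G$ be the graph on $\{0,\dots,n\}$ that joins $i\ne j$ when $\gcd(d_i,d_j)>1$, and suppose that it has $k$ connected components. Then $X_A$ has defect $k-1$, and $X_A$ is a cone if and only if $G$ has an isolated vertex.
\end{proposition}

\begin{proof}
For $a\in A$ we have $\sum a_i/d_i=1$. The partial sums over the components of $G$ have pairwise coprime denominators, so they are integers. Hence $a$ is supported on one component $J$, and $A=\bigsqcup_J A_J$. The affine cone over $X_A$ is therefore the product of the affine cones over the $X_{A_J}$. The same then holds for the dual varieties.

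For the first claim we show that each dual factor has codimension one. If $|J|=1$, the factor is $\{0\}\subset\C$. Otherwise, let $\lambda$ be an affine function with values in $\{0,1\}$ on $A_J$. The set $\Conv(A_J)$ is a simplex whose vertices are the monomials $x_i^{d_i}$, $i\in J$. If $\gcd(d_i,d_j)>1$, the edge from $x_i^{d_i}$ to $x_j^{d_j}$ has a point of $A_J$ in its interior, so $\lambda$ is constant on this edge. As $J$ is connected, $\lambda$ is constant on $A_J$. So $X_{A_J}$ has defect $0$.

A variety is a cone if and only if its dual lies in a hyperplane. This happens exactly when one of the dual factors is a hyperplane. By biduality, this means that some $X_{A_J}$ is a point, that is, $|J|=1$.
\end{proof}

\begin{example}
For $\p(2,2,3,3)$ we have $(d_i)=(3,3,2,2)$. This space is embedded in $\p^6$ as the join of a twisted cubic and a conic. It has defect $1$ and is not a cone, so the conjecture is false. The conjecture does hold if some $q_i=1$, which includes all the cases tested in \cite{Nod}: then $i$ is joined to every other $j$ with $d_j>1$, and the remaining vertices are isolated.
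\end{example}

\begin{thebibliography}{99}

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{CC} R.~Curran and E.~Cattani, Restriction of $A$-discriminants and dual defect toric varieties, \emph{J. Symbolic Comput.} 42 (2007).

\bibitem{DH} T.~M.~Dalbelo and L.~Hartmann, Brasselet number and Newton polygons, arXiv:1708.08338.

\bibitem{DL} J.~Denef and F.~Loeser, Weights of exponential sums, intersection cohomology, and Newton polyhedra, \emph{Invent. Math.} 106 (1991).

\bibitem{Dimca} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{DG} N.~Dutertre and N.~G.~Grulha Jr., L\^e--Greuel type formula for the Euler obstruction and applications, \emph{Adv. Math.} 251 (2014).

\bibitem{Est} A.~Esterov, Newton polyhedra of discriminants of projections, \emph{Discrete Comput. Geom.} 44 (2010).

\bibitem{ES} G.~Ewald and G.~C.~Shephard, Stellar subdivisions of boundary complexes of convex polytopes, \emph{Math. Ann.} 210 (1974).

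\bibitem{Fie} K.-H.~Fieseler, Rational intersection cohomology of projective toric varieties, \emph{J. Reine Angew. Math.} 413 (1991).

\bibitem{FI} K.~Furukawa and A.~Ito, A combinatorial description of dual defects of toric varieties, arXiv:1605.05801.

\bibitem{GS} G.~Gonz\'alez-Sprinberg, Calcul de l'invariant local d'Euler pour les singularit\'es quotient de surfaces, \emph{C. R. Acad. Sci. Paris} 288 (1979).

\bibitem{Mac} R.~MacPherson, Chern classes for singular algebraic varieties, \emph{Ann. of Math.} 100 (1974).

\bibitem{MT1} Y.~Matsui and K.~Takeuchi, A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties, \emph{Adv. Math.} 226 (2011), arXiv:0807.3163.

\bibitem{MT2} Y.~Matsui and K.~Takeuchi, Milnor fibers over singular toric varieties and nearby cycle sheaves, \emph{Tohoku Math. J.} 63 (2011), arXiv:0809.3148.

\bibitem{Nod} B.~I.~U.~N{\o}dland, Local Euler obstructions of toric varieties, \emph{J. Pure Appl. Algebra} 222 (2018), arXiv:1610.02430.

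\bibitem{Piene} R.~Piene, Chern--Mather classes of toric varieties, arXiv:1604.02845.

\bibitem{RG} J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Math. 1643, Springer, 1996.

\bibitem{White} G.~K.~White, Lattice tetrahedra, \emph{Canad. J. Math.} 16 (1964).

\end{thebibliography}

\end{document}
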